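\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Nc}{\mathcal N}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ssum}{\mathop{{\sum}^{*}}}
\def\ER{Erd\H{o}s--R\'enyi\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Strong Detection Threshold for Correlated Stochastic Block Models with Constant Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two unlabeled graphs are subsampled with probability $s$ from a two-community stochastic block model of constant average degree $\lambda$. We determine when they can be told apart from two independent block models with vanishing error. The threshold is $\min\{1/\sqrt\lambda,s_*\}$. Here $s_*$ is the point of divergence of the $\chi^2$-information between two correlated Galton--Watson trees, each observed together with its labels at infinity. The number $s_*$ is the square root of Otter's constant if the graphs are below the Kesten--Stigum bound at that value of $s$, and it is strictly smaller if they are above it. For $s>s_*$ detection takes polynomial time.
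\end{abstract}

\section{Introduction}

This paper determines the information-theoretic threshold for detecting correlation between two sparse stochastic block models. Fix $\lambda>0$, $\epsilon\in(-1,1)$ and $s\in(0,1]$. Draw uniform labels $\sigma\in\{\pm1\}^n$ and put $\kappa_{uv}=1+\epsilon\sigma_u\sigma_v$. The parent graph $G$ contains each pair $e$ independently with probability $\lambda\kappa_e/n$. The graphs $A$ and $B$ keep each edge of $G$ with probability $s$, independently, and the vertices of $B$ are then permuted uniformly. Let $\Pb$ be the law of $(A,B)$ and let $\Qb$ be the product of its marginals. \emph{Strong detection} means testing $\Pb$ against $\Qb$ with both errors tending to zero. The labels are not observed.

The answer involves a problem on trees. Let $\mathrm{GW}_a$ be the law of the rooted tree in which the root has a uniform label and a vertex with label $x$ has $\mathrm{Poi}(a(1+\epsilon xy)/2)$ children with label $y$. A \emph{tail function} is an isomorphism-invariant function of this tree that is unchanged when finitely many labels are flipped. Subsample the edges of a $\mathrm{GW}_\lambda$ tree twice with probability $s$, and let $T_A,T_B$ be the two components of the root. For an orthonormal basis $(f_i)$ of the tail functions in $L^2(\mathrm{GW}_{\lambda s})$, set
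\begin{equation}\label{eq-chi}
\chi(s)=\sum_{i,j}\big(\E[f_i(T_A)f_j(T_B)]\big)^2,\qquad s_*=s_*(\lambda,\epsilon)=\sup\{s:\chi(s)<\infty\}.
\end{equation}
Thus $\chi(s)-1$ is the $\chi^2$-information between the two trees when we see only their shapes and their labels at infinity.

\begin{thm}\label{MAIN}
Fix $\lambda>0$, $\epsilon\in(-1,1)$ and $s\in(0,1]$.
\begin{enumerate}
\item[(1)] If $s<\min\{1/\sqrt\lambda,s_*\}$, then $\TV(\Pb,\Qb)=1-\Omega(1)$.
\item[(2)] If $s>\min\{1/\sqrt\lambda,s_*\}$, then $\TV(\Pb,\Qb)=1-o(1)$. If $s>s_*$, then for every $\eta>0$ some polynomial-time test has both errors below $\eta$ for large $n$.
\end{enumerate}
\end{thm}

Let $\alpha\approx0.338$ be Otter's constant \cite{Otter48}, the radius of convergence of the series counting unlabeled rooted trees. Let $\alpha_2\approx0.177$ be its analogue for trees with two vertex colors.

\begin{proposition}\label{prop-value}
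We have $s_*\ge\sqrt{\alpha_2}$. If $\lambda\epsilon^2\sqrt\alpha\le1$, then $s_*=\sqrt\alpha$. Otherwise $1/(\lambda\epsilon^2)\le s_*<\sqrt\alpha$.
\end{proposition}

\begin{remark}
The threshold is therefore $\min\{1/\sqrt\lambda,\sqrt\alpha\}$ when $\lambda\epsilon^2\sqrt\alpha\le1$, and it is $1/\sqrt\lambda$ for every $\epsilon$ when $\lambda\ge1/\alpha_2$. For $\lambda=2.5$ and $\epsilon=0.9$ it lies strictly below both $1/\sqrt\lambda$ and $\sqrt\alpha$.
\end{remark}

\begin{remark}
In \cite{CDGL24} the null hypothesis is a pair of independent graphs $\mathcal G(n,\lambda s/n)$. That law is mutually contiguous with $\Qb$ if $\lambda s\epsilon^2<1$, and $A$ alone rejects it if $\lambda s\epsilon^2>1$ \cite{MNS15}. So our results also give the threshold for that problem, namely $\min\{1/\sqrt\lambda,\sqrt\alpha,1/(\lambda\epsilon^2)\}$.
\end{remark}

\subsection{Backgrounds and related works}

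For \ER graphs ($\epsilon=0$), strong detection is achieved by a dense common subgraph when $\lambda s^2>1$ \cite{DD23}, and by signed tree counts when $s^2>\alpha$ \cite{MWXY24}. Improving on \cite{WXY23}, Feng \cite{Feng25} proved that it is impossible when $\lambda s^2<1$ and $s^2<\alpha$. The key idea there is to condition on the intersection graph being a forest. This event has positive probability, and it turns the second moment into a sum over unlabeled forests. For $\epsilon=0$, the quantity $\chi(s)$ was computed by Ganassali, Massouli\'e and Semerjian \cite{GMS24}.

For block models of constant degree, earlier work concerns efficient tests. Chen, Ding, Gong and Li \cite{CDGL24} found the low-degree threshold against the \ER null. Against $\Qb$, Li \cite{Li25} derived hardness for $s<\sqrt\alpha$ from the low-degree conjecture, for large degree and below the Kesten--Stigum bound $\lambda s\epsilon^2=1$. That paper leaves the regime above the bound open. In that regime Chen, Ding, Gong and Li \cite{CDGL25} showed that decorated trees can beat $\sqrt\alpha$. We know of no earlier matching lower bound there. Three points explain what is new in Theorem~\ref{MAIN}.
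\begin{itemize}
\item {\bf The null hypothesis has hidden labels.} Above the Kesten--Stigum bound, $\Qb$ cannot be replaced by an \ER law. Revealing the labels restores a product structure, but it yields $\alpha_2$ in place of $s_*^2$.
\item {\bf Comparison with \cite{Feng25}.} We use Feng's conditioning, and we also end with a sum over unlabeled forests. The new step uses the fact that a test cannot see the labels, which imposes linear relations on its Fourier coefficients. We cut each forest into bounded pieces and apply these relations in up to $o(n)$ pieces at once, losing only a constant per piece (Lemma~\ref{lem-tensor}).
\item {\bf Other borrowed ideas.} Sohn and Wein \cite{SW25} expand in the hidden variables and exploit the resulting linear constraints to prove low-degree bounds. Our removal of monomials with cycles follows Ding, Du and Li \cite{DDL25}. Lemma~\ref{lem-fock} extends the diagonalization in \cite{GMS24}. Our test uses the optimal recovery algorithm of \cite{MNS16,YP24}.
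\end{itemize}

\subsection{Future directions}

\underline{Computation.} We expect polynomial-time tests to fail when $1/\sqrt\lambda<s<s_*$, but we do not prove this.

\underline{More communities.} With many communities, the labels at infinity can say more than the graph does. The tail functions in \eqref{eq-chi} should then be replaced by a smaller class.

\underline{The critical point.} We do not treat $s=\min\{1/\sqrt\lambda,s_*\}$.

\subsection{Notations}

A \emph{typed graph} $H$ is a finite simple graph with vertex labels $\pm1$. It has $|H|$ edges, $v(H)$ vertices and weight $w(H)=2^{-v(H)}\prod_{e\in H}\kappa_e$. We write $H^u$ for $H$ with the label of $u$ flipped. For $y\in\{\pm1\}^k$, the graph $H+_uy$ has $k$ new leaves at $u$, with labels $y_1,\dots,y_k$.

The symbol $\ssum$ denotes a sum over isomorphism classes in which each term is divided by the number of automorphisms. If an object $X$ consists of a graph $H$ and some extra data on it, then double counting gives
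\begin{equation}\label{eq-double}
\ssum_Xf(H)=\ssum_Hf(H)\cdot\#\{\text{choices of the data on }H\}.
\end{equation}

For an operator, $\|\cdot\|_{S_p}$ is the $\ell^p$ norm of its singular values. The projection $\Pi_m$ restricts a function on graphs to the graphs with $m$ edges.

A rooted tree \emph{avoids} $i$ if no vertex has exactly $i$ or $i-1$ children. A tree with $m$ edges has at most $\sqrt{2m}$ distinct positive numbers of children, so it avoids some $i\in I_m=\{2,\dots,\lceil3\sqrt m\rceil+2\}$. The projection $\Pi_{m,i}$ restricts to trees with $m$ edges that avoid $i$. To \emph{hang an $i$-star} at $u$ is to give $u$ a new child that carries $i$ new leaves.

\section{Proof of the main theorem}

\subsection{Conditioning on a forest}

Put $d=\lambda s$. For Result~(1) we assume $\lambda s^2<1$ and $s<s_*$. Fix labels with $|\sum_v\sigma_v|\le\sqrt n$, an event of probability $\Omega(1)$. All estimates are uniform in such $\sigma$.

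The isomorphism classes of $A$ and $B$ are sufficient statistics. Let $\Pb_\sigma$ be their law given $\sigma$, and let $\Qb_\sigma$ be the product of its marginals. With $p_e=d\kappa_e/n$, we realize $\Pb_\sigma$ as $A=F\cup A'$ and $B=F\cup B'$. All edges of $F,A',B'$ are independent, with probability $q_e$ in $F$ and $r_e$ in $A'$ and $B'$, where
\[
q_e=\frac{sp_e-p_e^2}{1-2p_e+sp_e},\qquad r_e=\frac{(1-s)p_e}{1-p_e}.
\]
Note that
\begin{equation}\label{eq-qr}
(1-r_e)q_e\le sp_e,\qquad(1-r_e)^2q_e(1-q_e)\le sp_e(1-p_e).
\end{equation}
Let $L_n=\log\log n$. Let $\mathcal A$ be the event that $F$ is a forest with at most $n/\sqrt{L_n}$ vertices in components of size greater than $L_n$.

\begin{lemma}\label{lem-forest}
We have $\Pb_\sigma(\mathcal A)=\Omega(1)$. The typed forests in $\mathcal A$ fall into $e^{o(n)}$ isomorphism classes.
\end{lemma}
\begin{proof}
The row sums of $(q_{uv})$ are at most some $\varrho<1$. So the expected number of $k$-cycles in $F$ is at most $3\varrho^{k-1}$. As in \cite{Feng25}, the FKG inequality shows that $F$ is a forest with probability $\Omega(1)$. The component of a given vertex has mean size at most $1/(1-\varrho)$, so the second condition fails with probability $o(1)$ by Markov's inequality. There are at most $8^k$ typed forests on $k$ vertices. Hence there are at most $(n+1)^{L_n8^{L_n}}\cdot n8^{n/\sqrt{L_n}}$ classes.
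\end{proof}

\begin{proposition}\label{prop-second}
We have $\E_{\Qb_\sigma}\big[\big(\Pb_\sigma(A,B,\mathcal A)/\Qb_\sigma(A,B)\big)^2\big]=O(1)$.
\end{proposition}

\begin{proof}[Proof of Result~(1) assuming Proposition~\ref{prop-second}]
We first compare $\Qb_\sigma$ with $\Qb$. Call a typed graph $L$-typical if it has at least $e^{-d}n/2$ isolated vertices and the other labels sum to at most $L\sqrt n$ in absolute value. Given our $\sigma$, this fails for $A$ with probability $O(L^{-2})+o(1)$, by Chebyshev's inequality.

Now let the labels be uniform, with sum $M$. Given $A$ and the labels of its non-isolated vertices, the remaining labels have density proportional to $\prod_e(1-p_e)$, hence to $\exp(-d\epsilon M^2/2n+O(1))$. On the $L$-typical event, each value of $M$ in $[-\sqrt n,\sqrt n]$ thus has conditional probability $O_L(n^{-1/2})$. Each possible value in this range has unconditional probability $\Omega(n^{-1/2})$. Bayes' rule for both graphs gives, for every event $E$,
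\[
\Qb_\sigma(E)\le O_L(1)\,\Qb(E)+O(L^{-2})+o(1).
\]

Suppose $\Qb(E_n)\to0$ along a subsequence. Then $\Qb_\sigma(E_n)\to0$. By Cauchy--Schwarz and Proposition~\ref{prop-second}, $\Pb_\sigma(E_n\cap\mathcal A)\to0$. Lemma~\ref{lem-forest} now gives $\Pb(E_n)\le1-\Omega(1)$.
\end{proof}

\subsection{The problem on trees}

Lemmas~\ref{lem-fock} and~\ref{lem-rate} hold for all $s\in(0,1)$. For a function $z$ on finite rooted typed trees, put
\[
\|z\|_a^2=\ssum_ta^{-|t|}w(t)z(t)^2,\qquad
\Delta_{t,u}z=z(t^u)-\sum_{k\ge0}\frac{(-\epsilon\sigma_u)^k}{k!}\sum_{y\in\{\pm1\}^k}y_1\cdots y_k\,z(t+_uy).
\]
Let $\ell^2_a$ be the Hilbert space with this norm. Because of the factor $1/k!$, each $\Delta_{t,u}$ is a bounded functional on every $\ell^2_a$. Let $\Oc_a\subset\ell^2_a$ be the common kernel of these functionals, and let $\iota_a:\Oc_a\to\ell^2_\lambda$ be the inclusion, for $a\le\lambda$.

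\begin{lemma}\label{lem-fock}
Let $a=\lambda s$. Let $\langle t\rangle$ be $t$ with independent $\mathrm{GW}_a$ offspring added at every vertex. For $f\in L^2(\mathrm{GW}_a)$ define $z_f$ by
\begin{equation}\label{eq-zf}
\E f(\langle t\rangle)=\sum_{t'\subset t}a^{-|t'|}z_f(t'),
\end{equation}
where $t'$ runs over subtrees containing the root. Then $f\mapsto z_f$ is an isometry onto $\ell^2_a$, and it maps the tail functions onto $\Oc_a$. Moreover $\E[f(T_A)f'(T_B)]=\langle z_f,z_{f'}\rangle_\lambda$. In particular $\chi(s)=\|\iota_a\|_{S_4}^4$.
\end{lemma}
\begin{proof}
Given the root label, the subtrees of the children form a Poisson process. Let $D^k$ be its $k$-th difference operator. The Fock space isometry \cite[Chapter~18]{LP18} identifies $f$ with the sequence of symmetric kernels $\E D^kf$, the $k$-th having weight $1/k!$. Suppose $f$ depends on $R$ generations. Apply the isometry at the root, then in each argument of the kernels, and so on $R$ times. The resulting coefficients are $a^{-|t|}z_f(t)$, for $t$ of height at most $R$, and their weights are $a^{|t|}w(t)/|\mathrm{Aut}(t)|$. Letting $R\to\infty$ proves the isometry.

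If two Poisson processes have a paired part of intensity $\nu$ and are otherwise independent, then $\E ff'=\sum_k\frac1{k!}\int\E D^kf\otimes\E D^kf'\,d\nu^{\otimes k}$. (It suffices to check this on exponential functionals.) Here children are paired at rate $as$. The same recursion thus inserts a factor $s^{|t|}$, which gives the formula for the correlation.

It remains to identify the tail functions. Let $\langle t\rangle^u$ be $\langle t\rangle$ with the label of $u$ flipped. Its law differs from that of $\langle t^u\rangle$ only in the offspring intensity at $u$, by $a\epsilon\sigma_uy$ for label $y$. Expanding in this difference \cite[Chapter~19]{LP18} and using \eqref{eq-zf}, we get
\[
\E f(\langle t\rangle)-\E f(\langle t\rangle^u)=\sum_{t'\subset t^u,\ u\in t'}a^{-|t'|}\Delta_{t',u}z_f .
\]
Terms that omit a new leaf have cancelled in the sum over its label. The system is triangular, so $z_f\in\Oc_a$ if and only if the left side vanishes for all $t$ and $u$. This holds for tail functions.

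Conversely, suppose the left side always vanishes. By inclusion--exclusion over the added children, it still vanishes when the vertices of $t$ at depth less than $R$ are conditioned to receive no added children. So the conditional expectation of $f$ given $R$ generations does not depend on the labels at depth less than $R$. Its limit $f$ is a tail function. All these series converge absolutely: with signs removed, they integrate $|f|$ against a density in $L^2(\mathrm{GW}_a)$, since Poisson variables have all exponential moments.
\end{proof}

Write $h_m(a)=\|\Pi_m\iota_a\|_{S_4}^4$.

\begin{lemma}\label{lem-rate}
If $s<s_*$, then $h_m(\lambda s)$ decays exponentially in $m$. If $s>s_*$, then there is $c>0$ with $h_m(\lambda s)\ge e^{cm}$ for infinitely many $m$.
\end{lemma}
\begin{proof}
Let $a<a'<\lambda$. The inclusion $\ell_a^2\to\ell^2_{a'}$ has singular values $(a/a')^{|t|/2}$, so it lies in $S_p$ for some $p>4$. Define $\beta>0$ by $\frac14=\frac1p+\frac1{4+\beta}$. The operator norm of $\Pi_m\iota_{a'}$ is at most $(a'/\lambda)^{m/2}$. H\"older's inequality for Schatten norms gives
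\begin{equation}\label{eq-holder}
h_m(a)\le C\|\Pi_m\iota_{a'}\|^4_{S_{4+\beta}}\le C\big(h_m(a')\,(a'/\lambda)^{m\beta/2}\big)^{4/(4+\beta)}.
\end{equation}
If $s<s_*$, choose $s'>s$ with $\chi(s')<\infty$ and use $h_m(\lambda s')\le\chi(s')$. If $s>s_*$, choose $s'\in(s_*,s)$. Then $\sum_mh_m(\lambda s')^{1/2}\ge\chi(s')^{1/2}=\infty$, so $h_m(\lambda s')\ge m^{-4}$ infinitely often. Apply \eqref{eq-holder} with $a=\lambda s'$ and $a'=\lambda s$.
\end{proof}

A \emph{piece} is a rooted typed tree with a second marked vertex, its exit, which may be the root. We define $\|\cdot\|_a$ and $\Delta_{g,u}$ on functions of pieces by the same formulas, and denote the kernel by $\Oc'_a$. Let $E_m$ be the finite-dimensional space of functions on pieces with $m$ edges, with the norm $\|\cdot\|_d$.

\begin{lemma}\label{lem-W}
Let $d<a<\lambda s_*$. There are positive definite operators $W_m$ on $E_m$ such that $s^{2m}\Tr W_m^2$ decays exponentially and
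\[
\sum_m\|W_m^{-1/2}\Pi_mz\|_d^2\le\|z\|_a^2\qquad\text{for all }z\in\Oc_a'.
\]
\end{lemma}
\begin{proof}
Fix $a'\in(a,\lambda s_*)$. For $z\in\Oc_a'$, let $z^{(i)}(t)$ be the sum of $z(g)$ over all ways to write $t$ as a piece $g$ with an $i$-star hung at its exit. Then $\Delta_{t,u}z^{(i)}=0$. Indeed, terms whose star contains a new leaf cancel in the sum over its label. Each other term comes from a star in $t$. If $u$ is outside that star, we use $\Delta_{g,u}z=0$. If $u$ is inside it, only $k=0$ contributes, and the label of $u$ plays no role.

A tree made from $g$ has at most $|g|+1$ such representations. Cauchy--Schwarz and \eqref{eq-double} give $\|z^{(i)}\|_{a'}\le C\|z\|_a$, uniformly in $i$. If $g$ avoids $i$, the representation is unique. Hence
\[
\|\Pi_mz\|_\lambda^2\le\sum_{i\in I_m}\|\Pi_{m,i}z\|_\lambda^2\le\sum_{i\in I_m}\lambda^{i+1}i!\,\|\Pi_{m+i+1}z^{(i)}\|_\lambda^2 .
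\]
Let $B_m:\Oc'_a\to E_m$ be the restriction of $\Pi_m$. The last display gives
\[
s^m\|B_m\|_{S_4}^2\le e^{o(m)}\sum_{i\in I_m}h_{m+i+1}(a')^{1/2},
\]
which decays exponentially by Lemma~\ref{lem-rate}. Take $W_m=2(m+1)^2B_mB_m^*+\eta_m\mathrm{Id}$ with sufficiently small $\eta_m>0$.
\end{proof}

\subsection{Graphs with many pieces}

We return to Result~(1). Fix $a$ and $W_m$ as in Lemma~\ref{lem-W}. Choose $\zeta<1$ so close to $1$ that
\begin{equation}\label{eq-zeta}
\zeta^2a\ge d,\qquad\zeta^{-3}s^2d<1,\qquad\zeta^{-10}s^2<1,\qquad\sum_m(\zeta^{-10}s^2)^m\Tr W_m^2<\infty .
\end{equation}
Choose $D=o(n)$ such that $s^{2D}$ times the number of classes in Lemma~\ref{lem-forest} is at most $1$. Constants $m_1<m_2$ will be chosen at the end. \emph{The constants $C$ and $C_0$ do not depend on $m_1,m_2$, whereas $C'$ may.} The values of $C$ and $C'$ change from line to line.

Let $\psi$ be an isomorphism-invariant function of graphs on $[n]$ with $\E[\psi(A)^2\mid\sigma]=1$. View it as a multilinear polynomial in the edge indicators. For a typed graph $H$, put $z(H)=d^{|H|}\partial_H\psi(p)$, where the derivative is taken along any label-preserving copy of $H$ in $([n],\sigma)$. Put $z(H)=0$ if there is no copy. Parseval's identity, summed over edge sets $H$ on $[n]$, reads
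\begin{equation}\label{eq-parseval}
\sum_Hz(H)^2\prod_{e\in H}\frac{\kappa_e(1-p_e)}{dn}=1 .
\end{equation}

A \emph{skeleton} $K$ is a typed graph together with a set of \emph{slots}, such that every vertex lies on an edge or a slot. A slot is an ordered pair of distinct vertices with a size $m\in[m_1,m_2]$. To \emph{fill} it with a piece, add a disjoint copy of the piece, join its root to the first vertex, and join its exit to the second. Unless stated otherwise, a slot of size $m$ is filled with a piece that has $m$ edges. Let $|K|$ count the edges and slots of $K$, and let $\|K\|$ count the edges after all slots are filled.

If $K$ has $j$ slots, the values of $z$ on its fillings form a vector $z(K[\cdot])$ in a tensor product of $j$ spaces $E_m$. Let $W_K$ be the tensor product of the corresponding operators $W_m$. Define
\[
\Nc(K)=\|W_K^{-1/2}z(K[\cdot])\|^2,\qquad
\omega(K)=\Big(\frac n2\Big)^{v(K)}e^{-3v(K)^2/n}\,n^{-j}\prod_{e\in K}\frac{\kappa_e}{dn},
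\]
\[
N_{j,l}=\ssum_{K\text{ with }j\text{ slots}}|K|^l\zeta^{|K|}\omega(K)\Nc(K).
\]
Only skeletons with at most $n$ vertices contribute. So adding a vertex changes the exponential factor in $\omega$ by at most $e^6$. Apart from that factor, filling a slot with $g$ multiplies $\omega$ by $d^{-|g|}w(g)$, up to a factor between $1/C$ and $C$.

We will use the following device twice. Embed $K$ in $[n]$. For each slot of size $m$, reserve a separate \emph{block} of $m+1$ unused vertices of each label, and place every filling of that slot inside its block. Let $S$ be a set of edges that meets the blocks of a set $I$ of slots. Let $K'$ be obtained by filling the slots in $I$ and adding $S$. If a coefficient $c$ depends only on the fillings of $I$, the triangle inequality gives
\begin{equation}\label{eq-block}
\big\|W_K^{-1/2}\big(c\,z(K[\cdot]\cup S)\big)\big\|\le(C')^{|I|}\sum_{\text{fillings of }I}|c|\,\Nc(K')^{1/2}.
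\end{equation}
A block vertex that meets $S$ but is not used by the filling is called \emph{spare}.

\begin{lemma}\label{lem-tensor}
There is $C_0$ such that, for large $n$ and all $l+2j\le2D$, we have $N_{j,l}\le C_0^{l+2j}(l+j)!/j!$.
\end{lemma}
\begin{proof}
We use induction on $j$. Write $(N)_k$ for the falling factorial, so that $(N)_k\ge N^ke^{-k^2/N}$ for $k\le N$. Each label occurs at least $(n-\sqrt n)/2$ times. Hence \eqref{eq-parseval} gives $\ssum_H\zeta^{|H|/2}\omega(H)z(H)^2\le1$, and so $N_{0,l}\le C^ll!$.

\emph{Step 1: an inequality for one piece.} Let $Z=\bigoplus_{m=m_1}^{m_2}W_m^{-1/2}\Pi_m$. This finite-rank operator has norm at most $1$ on $\Oc_a'$. The functionals $\Delta_{g,u}$ span a dense subspace of the annihilator of $\Oc_a'$. So
\[
Z=Y+\sum_{(g,u)\in\mathcal R}e_{g,u}\Delta_{g,u}
\]
for a finite set $\mathcal R$, vectors $e_{g,u}$, and an operator $Y$ of norm at most $2$ on $\ell_a^2$. This formula also shows that $Y$ is bounded on $\ell^2_{e^{12}a}$. As $Y$ has finite rank, its restriction to pieces with more than $m_3$ edges has norm at most $1$ on that space, for some $m_3=m_3(m_1,m_2)$. Therefore
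\begin{equation}\label{eq-local}
\|Zx\|^2\le C\|\Pi_{\le m_3}x\|_a^2+C\|x\|_{e^{12}a}^2+C'\sum_{(g,u)\in\mathcal R}\|\Delta_{g,u}x\|^2 .
\end{equation}
The same bound holds when $x$ takes values in a Hilbert space.

The quantity $jN_{j,l}$ is a sum over skeletons $K$ with one distinguished slot. Fix everything except the size of that slot. For a piece $g$ of any size, let $K_g$ be $K$ with that slot filled by $g$, and put $x(g)=W_{K_g}^{-1/2}z(K_g[\cdot])$. Then $\|x(g)\|^2=\Nc(K_g)$, and the sum of $\Nc(K)$ over the size of the slot is $\|Zx\|^2$. Write $\vartheta=(|K|+D+\sqrt n)/n$.

\emph{Step 2: the first two terms of \eqref{eq-local}.} A skeleton $K'$ arises as $K_g$ with $|g|=k$ in at most $2|K'|(k+1)$ ways. Indeed, choose the directed edge that enters the root. The edge leaving the exit is among the first $k+1$ edges found by a search from there, and these two edges determine $g$.

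The exponential factor in $\omega$ changes by at most $2+C'\vartheta$ if $|g|\le m_3$, and by at most $e^{6(|g|+1)}$ in general. Also $a^{-k}\le\zeta^{2k}d^{-k}$. One factor $\zeta^k$ pays for passing from $\zeta^{|K|}$ to $\zeta^{|K'|}$, and the other makes the sum over $k$ converge. By \eqref{eq-double}, these two terms contribute to $jN_{j,l}$ at most
\begin{equation}\label{eq-main-term}
CN_{j-1,l+1}+C'n^{-1}N_{j-1,l+2}.
\end{equation}
If $v(K)\ge n/4$, we use $\|Zx\|^2\le C'\|\Pi_{\le m_2}x\|_a^2$ and $1\le8|K|/n$ in place of \eqref{eq-local}. Such $K$ are then covered by \eqref{eq-main-term}. From now on $v(K)<n/4$.

\emph{Step 3: the relations hold approximately.} Fix $(g,u)\in\mathcal R$. Embed $K_g$ with its blocks, and pick a further vertex $u'$ with $\sigma_{u'}=-\sigma_u$. Call the vertices of $K_g$ and of the blocks \emph{old}. Call all other vertices except $u'$ \emph{fresh}. There are at most $C'\vartheta n$ old vertices.

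Exchanging the labels of $u$ and $u'$ turns $p$ into $p'$, where
\[
p'_{uv}-p_{uv}=p_{u'v}-p'_{u'v}=-2d\epsilon\sigma_u\sigma_v/n\qquad(v\ne u,u').
\]
For every filling $H$ of $K_g$, the invariance of $\psi$ and Taylor's formula give the exact identity
\begin{equation}\label{eq-ward}
z(H^u)=d^{|H|}\partial_H\psi(p')=\sum_Sz(H\cup S)\prod_{e\in S}\frac{p'_e-p_e}d .
\end{equation}
Here $S$ runs over sets of pairs outside $H$, each containing exactly one of $u,u'$.

First consider the sets $S$ that only join $u$ to fresh vertices. They reproduce the series in $\Delta_{g,u}$, with the term of $y$ multiplied by $(N_+)_{k_+}(N_-)_{k_-}/(n/2)^k$. Here $N_\pm$ and $k_\pm$ count the fresh vertices and the entries of $y$ of each sign. This multiplier differs from $1$ by at most $(C')^k\min\{\vartheta,1\}$. By Cauchy--Schwarz, the resulting part of $\Delta_{g,u}x$ has squared norm at most $C'\vartheta\|x\|^2_{e^{12}a}$. This is again covered by \eqref{eq-main-term}.

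For any other $S$, let $f$ be the number of fresh vertices it meets, and let $h=|S|-f$. Let $b=1$ if $S$ meets $u'$, and $b=0$ otherwise. Then $h+b\ge1$. Group these sets into classes under label-preserving permutations of the fresh vertices. There are six kinds of fresh vertex in $S$, according to label and adjacency to $u,u'$. So a class has at most $(6n)^f/f!$ members. By \eqref{eq-block}, the remaining part of $\Delta_{g,u}x$ has norm at most
\begin{equation}\label{eq-bad}
\sum(C')^{|S|}\,\frac{n^{-h}}{f!}\,\Nc(K')^{1/2},
\end{equation}
summed over classes and over fillings of the blocks that $S$ meets.

The number $h$ counts the edges of $S$ to old vertices, plus the fresh vertices joined to both $u$ and $u'$. Since $h+b\ge1$, for every constant $L$ we have $\sum L^{|S|}n^{-h}(|K'|/n)^b/f!\le C'\vartheta$, with $C'$ depending on $L$. By Cauchy--Schwarz, for every constant $L$ the square of \eqref{eq-bad} is at most
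\begin{equation}\label{eq-bad2}
C'\vartheta\sum L^{-|S|}\,\frac{n^{b-h}}{f!\,|K'|^b}\,\Nc(K').
\end{equation}

If there are $f'$ spare vertices, then $n^{b-h}\zeta^{|K|}\omega(K)\le(C')^{|S|}n^{-f'}\zeta^{|K'|}\omega(K')$. Given $K'$ and the numbers $|S|,b,f'$, we can undo the construction in at most $(C')^{|S|}|K'|^{1+b}n^{f'}$ ways. To see this, choose $u$, and choose $u'$ if $b=1$. They have at most $|S|+C'$ neighbors, and we specify the role of each. All other vertices of the filled pieces have bounded degree. So each piece containing or adjacent to $u$ or $u'$ is recovered in at most $C'$ ways. For each spare vertex, choose a vertex of the piece in its block; this locates the remaining pieces.

The constants in the last paragraph do not depend on $L$. The factor $1/f!$ accounts for the symmetries of the fresh vertices, so \eqref{eq-double} applies to \eqref{eq-bad2}. Take $L$ large, and note that $S$ meets at most $|S|$ blocks. Together with \eqref{eq-main-term} we obtain
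\[
jN_{j,l}\le CN_{j-1,l+1}+\sum_{k=0}^{j-1}2^{-k}\Big(o(1)N_{j-1-k,l+1}+\frac{C'}nN_{j-1-k,l+2}\Big).
\]
Since $l+j=o(n)$, the induction hypothesis bounds the right side by $(C/C_0+o(1))C_0^{l+2j}(l+j)!/(j-1)!$. Taking $C_0=2C$ completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-second}}

Let $U\psi=\E[\psi(A)\mid F]$, an operator on the invariant functions of $A$. Given $F$, the graphs $A$ and $B$ are independent. Expanding in an orthonormal basis $(\psi_i)$, we see that the second moment in Proposition~\ref{prop-second} equals
\[
\sum_{i,j}\big(\E[\mathbf 1_{\mathcal A}\,U\psi_i\,U\psi_j]\big)^2=\|\mathbf 1_{\mathcal A}U\|_{S_4}^4 .
\]
We have $U\psi=\sum_Hd^{-|H|}z(H)\prod_{e\in H}(1-r_e)(F_e-q_e)$. By \eqref{eq-qr}, the terms with $|H|>D$ form an operator of norm at most $s^{D/2}$. After multiplication by $\mathbf 1_{\mathcal A}$, its rank is bounded by Lemma~\ref{lem-forest}. Its $S_4$ norm is then at most $1$, by the choice of $D$.

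In the other terms, expand into monomials in $F$, delete the monomials that contain a cycle, and center again. Nothing changes on $\mathcal A$. The result is
\[
V\psi=\sum_{J\text{ forest}}d^{-|J|}\tilde z(J)\prod_{e\in J}(1-r_e)(F_e-q_e),\qquad
\tilde z(J)=\sum_S\tau(J,S)\,z(J\cup S)\prod_{e\in S}\frac{(1-r_e)q_e}d .
\]
Here $S$ is disjoint from $J$ and $|J|+|S|\le D$. The coefficient $\tau(J,S)$ is the sum of $(-1)^{|S\setminus S'|}$ over the $S'\subset S$ for which $J\cup S'$ is a forest. It remains to show that $\|V\|_{S_4}=O(1)$.

Define $\widetilde\Nc(K)$ like $\Nc(K)$, with $\tilde z$ in place of $z$. Let $j(K)$ be the number of slots and put $\theta=1/(2C_0^2)$.

\begin{lemma}\label{lem-cycles}
Summing over skeletons whose fillings are forests, $\ssum_K\theta^{j(K)}\zeta^{3\|K\|}\omega(K)\widetilde\Nc(K)\le C'$.
\end{lemma}
\begin{proof}
Only $\|K\|\le D$ contributes. Embed $K$ with its blocks, and call these $O(\|K\|)$ vertices old and the others fresh. If $S$ contains a bridge of $J\cup S$, then $\tau(J,S)=0$. So we may assume that no fresh vertex has degree one in $S$.

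Split $S$ into \emph{chains}, which are maximal paths or cycles whose inner vertices are fresh and have degree two. Let $\nu$ be their number. Whether $J\cup S'$ is a forest depends only on which chains $S'$ contains entirely. The signed sum over the proper subsets of a chain is $-1$. Hence $|\tau|\le2^\nu$. Also, $S$ meets at most $2\nu$ blocks, and $\tau$ depends only on the fillings of those blocks. By \eqref{eq-qr}, \eqref{eq-block} and Cauchy--Schwarz, for any constant $y>0$,
\begin{equation}\label{eq-cs}
\widetilde\Nc(K)\le\Big[\sum_S\Big(\frac{C'}y\Big)^\nu\prod_{e\in S}\frac{\zeta^{-3}s^2d\kappa_e}n\Big]\Big[\sum_{S,\text{ fillings}}y^\nu\,\Nc(K')\prod_{e\in S}\frac{\zeta^3\kappa_e}{dn}\Big].
\end{equation}

Consider the first bracket. By \eqref{eq-zeta}, the row sums of its edge weights are bounded away from $1$. So components of $S$ that are cycles on fresh vertices contribute a bounded factor, and the chains with given ends have total weight at most $C'/n$. Encode $k\le D$ such chains by the sequence of their $2k$ ends. Each fresh vertex occurs there either never or at least three times. For $0<x\le1$, the exponential generating function of these sequences bounds their contribution by
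\[
\Big(\frac{C'}n\Big)^k\frac{(2k)!}{2^kk!}\,x^{-2k}\exp\big(O(\|K\|x)+nx^3\big).
\]
Take $x=\sqrt{8C'k/n}=o(1)$. The bound becomes $4^{-k}e^{o(\|K\|+k)}$. So the first bracket is at most $C'e^{o(\|K\|)}$.

In the second bracket, the sum over the positions of $f$ fresh vertices is at most $((n+\sqrt n)/2)^f$ times the corresponding starred sum. All skeletons here have $o(n)$ vertices, and $|K'|\le\|K\|+|S|$. So, after multiplication by $e^{o(\|K\|)}\zeta^{3\|K\|}\omega(K)$, a term with $f'$ spare vertices is at most
\[
(C'y)^\nu n^{-f'}\zeta^{2|K'|}\omega(K')\Nc(K'),
\]
with $C'$ independent of $y$.

To undo the construction, mark the end edges of each chain and the two attaching edges of each filled piece. These are at most $6\nu$ directed edges of $K'$. Their roles and the positions within blocks cost $(C')^\nu$, and the blocks of the spare vertices cost $n^{f'}$. For small $y$,
\[
\sum_\nu(C'y)^\nu\sum_{k\le6\nu}\binom{2|K'|}k\le2\big(1+(2C'y)^{1/6}\big)^{2|K'|}\le2\zeta^{-|K'|}.
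\]
Since $j(K')\le j(K)\le D$, the sum in the lemma is at most $C'\sum_{j\le D}\theta^jN_{j,0}$. Lemma~\ref{lem-tensor} finishes the proof.
\end{proof}

Let $\mathcal K$ be a class of skeletons whose fillings are forests, such that every typed forest without isolated vertices is a filling of some $K\in\mathcal K$. By \eqref{eq-qr} and \eqref{eq-double}, for large $n$,
\[
\|V\psi\|^2\le\ssum_{K\in\mathcal K}C^{j(K)}(s/\zeta)^{\|K\|}\omega(K)\|\tilde z(K[\cdot])\|^2 .
\]
Here $\zeta^{-\|K\|}$ absorbs the exponential factor in $\omega$ and the imbalance of $\sigma$. The right side has the form $\|\Lambda R\psi\|^2$, where
\begin{align*}
(R\psi)_K&=\Big(\frac{\theta^{j(K)}\zeta^{3\|K\|}\omega(K)}{|\mathrm{Aut}(K)|}\Big)^{1/2}W_K^{-1/2}\tilde z(K[\cdot]),\\
\Lambda^2&=\bigoplus_K(C/\theta)^{j(K)}(s\zeta^{-4})^{\|K\|}W_K .
\end{align*}
Lemma~\ref{lem-cycles} says that $R$ is bounded. With $\rho=s^2\zeta^{-8}$, we conclude that
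\begin{equation}\label{eq-sum}
\|V\|_{S_4}^4\le C'\Tr\Lambda^4=C'\sum_{K\in\mathcal K}\rho^{\|K\|}\prod_{\text{slots}}(C/\theta)^2\Tr W_m^2 ,
\end{equation}
where $m$ is the size of the slot. This is an ordinary sum over isomorphism classes, and it does not depend on $n$. It takes the place of the sum over unlabeled forests in \cite{Feng25}. The next lemma completes the proof of Proposition~\ref{prop-second}.

\begin{lemma}
One can choose $m_1,m_2$ and $\mathcal K$ so that the sum in \eqref{eq-sum} is finite.
\end{lemma}
\begin{proof}
Root a tree with $k\ge1$ edges. Repeatedly select a deepest vertex whose remaining subtree has more than $m_2$ vertices, and remove that subtree. The \emph{joints} are the selected vertices, their lowest common ancestors, and the root. There are at most $4k/m_2$ non-root joints. Each component of the complement of the joints has at most $m_2$ vertices, one joint above it, and at most one joint below it.

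Replace a component by a slot if it has two joints and at least $m_1$ edges. If it has one joint and more than $m_1$ edges, keep a deepest leaf and replace the rest by a slot. Keep all other components. Doing this in every tree of every forest defines $\mathcal K$.

Let $\gamma=\zeta^{-2}$. Multiply the weight of a connected skeleton by $\gamma^{\|K\|}$, and by $\eta=\gamma^{-m_2/4}$ for each non-root joint. This does not decrease the weight. By \eqref{eq-zeta} we can fix $m_1$ with
\[
\sum_{m\ge m_1}(C/\theta)^2(\gamma\rho)^{m+2}\Tr W_m^2\le\tfrac18 .
\]
Below a joint we find three kinds of objects.
\begin{itemize}
\item There is a multiset of small branches, of finitely many kinds. As $\gamma\rho<1$, these multisets have a finite total weight $C_1$.
\item There are slots that end in a leaf. Each has total weight at most $\frac14$.
\item There are links to lower joints, through an edge, a small component or a slot. Each has total weight at most some $C_2$.
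\end{itemize}
Neither $C_1$ nor $C_2$ depends on $m_2$. Let $X_h$ be the total weight of the rooted structures with at most $h$ levels of joints. Then $X_0=0$ and
\[
X_{h+1}\le2C_1\sum_{i\ge0}\big(\tfrac14+C_2\eta X_h\big)^i .
\]
Choose $m_2$ so large that $16C_1C_2\eta\le1$. Then $X_h\le4C_1$ for all $h$.

So the weights $\beta_K$ in \eqref{eq-sum} of the connected skeletons are summable. Each is at most $\max\{\rho,\frac18\}<1$. A skeleton is a multiset of connected ones, so the sum is at most $\prod_K(1-\beta_K)^{-1}<\infty$.
\end{proof}

\subsection{Proof of Result~(2)}

Suppose first that $c=\lambda s^2>1$. We use the dense subgraph test of \cite{DD23}. The intersection graph is a block model of average degree $c$. Let $\beta>0$ solve $\beta=1-e^{-c\beta}$. By \cite{BJR07}, its giant component has $(\beta+o(1))n$ vertices and $(c\beta(2-\beta)/2+o(1))n$ edges, and $c(2-\beta)>2$. So for some $\eta>0$, with high probability under $\Pb$, the two graphs have a common subgraph with $v$ vertices and $k=v+\lceil\eta n\rceil$ edges, for some $v$. Under $\Qb$ this has probability at most
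\[
\sum_{v\le n}2^nn^v\binom{n^2}k(2d/n)^{2k}\le e^{O(n)}n^{-\eta n}=o(1).
\]

Now suppose $s>s_*$. In a block model of average degree $a$, let $X_{u,R}$ be the conditional mean of $\sigma_u$ given the true labels at distance $R$, computed on the tree around $u$. We use the following known result.

\begin{thm}[\cite{MNS16,YP24}]\label{thm-bp}
If $a\epsilon^2\ne1$, there is a polynomial-time algorithm that computes numbers $\widehat X_u\in[-1,1]$ from the graph such that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\E\min_{\xi=\pm1}\frac1n\sum_u|\xi\widehat X_u-X_{u,R}|=0 .
\]
\end{thm}

For $a\epsilon^2>1$, these are the magnetizations that the algorithm of Mossel, Neeman and Sly \cite{MNS16} computes before it takes signs. Their analysis requires that noise on distant labels does not change the limiting magnetization on the tree. Yu and Polyanskiy \cite{YP24} proved this for all parameters. For $a\epsilon^2<1$ one takes $\widehat X=0$ \cite{EKPS00}.

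\emph{The statistic.} Choose $s_0\in(s_*,s)$ such that $a=\lambda s_0$ has $a\epsilon^2\neq1$. In each graph, independently declare each vertex a \emph{probe} with probability $\delta=1-s_0/s$. The other vertices of $A$ span a graph $A^0$, whose law is contiguous to that of a block model of average degree $a$. Let $\partial v$ be the set of non-probe neighbors of $v$.

Let $c_i(x)=\sum_{k\le i}\binom xk(-a)^{i-k}/(i-k)!$ be the Charlier polynomial. Its forward difference is $c_{i-1}$, its mean under $\mathrm{Poi}(\mu)$ is $(\mu-a)^i/i!$, and $|c_i(x)|\le e^a2^x$ on the nonnegative integers. For $i\ge2$ and any $g(u)$ determined by $(\sigma,A^0)$, set
\[
M(g)=n^{-1/2}\sum_{v\text{ probe}}c_i(|\partial v|-1)\sum_{u\in\partial v}g(u).
\]
Given $(\sigma,A^0)$, the terms of different probes are independent. As $i\ge2$, each has mean $O_P(1/n)$ times the average of $|g|$. Hence, with high probability,
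\begin{equation}\label{eq-M}
\E[M(g)^2\mid\sigma,A^0]\le\frac Cn\sum_ug(u)^2,
\end{equation}
where $C$ does not depend on $i$.

\emph{Approximation.} Let $f\in L^2(\mathrm{GW}_a)$ be a tail function. It is close in $L^2$ to $\E[\phi\mid\text{tail}]$ for some bounded $\phi$ that depends on finitely many generations. Given the tail, the labels form a Markov field on the tree with fixed finite couplings. The law of each edge is then a continuous function of its two marginals. So $\E[\phi\mid\text{tail}]$ is a bounded function of a finite part of the shape and of the magnetizations there, continuous in the latter.

Insert $\xi\widehat X$, computed from $A^0$, into this function, and call the result $\widehat f(u)$. Also approximate $f$ in $L^2$ by a function $f^\circ$ for which $z_{f^\circ}$ has finite support. Then $f^\circ$ is a finite linear combination of counts of rooted typed subtrees. By Theorem~\ref{thm-bp}, local convergence and \eqref{eq-M}, the difference $M(\widehat f)-M(f^\circ)$ can be made arbitrarily small in probability, for the correct sign $\xi$. For the other sign, the same holds with $-\sigma$ in place of $\sigma$.

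The variables $M(f^\circ)$ are normalized counts of bounded connected marked subgraphs, and their means tend to zero. By the standard moment computation for subgraph counts \cite[Chapter~6]{JLR00}, any finite family of them, taken from both graphs, has a joint Gaussian limit.

\emph{The covariance.} Given $(\sigma,G)$, the statistics of $A$ and $B$ are independent and identically distributed. Their covariance under $\Pb$ is thus the variance of $\E[M(f^\circ)\mid\sigma,G]$. Expand this function in the centered edges of $G$. We keep only the trees $T$ obtained as follows: take a tree $t$ with $m\ge1$ edges that avoids $i$, and hang an $i$-star at its root.

Consider the mean of the derivative along $T$ of the term of one probe $v$. By the properties of $c_i$, it vanishes in the limit unless $v$ has degree $i$ or $i+1$ in $T$. (Probes outside $T$ contribute $o(1)$ in total, since their conditional means carry a factor $O(1/n)$ and $T$ affects $f^\circ(u)$ only for nearby $u$.) So $v$ must be the center of the star. All edges of $T$ must be kept in $A$, and its other vertices must be non-probes. The mean derivative of $\sqrt n\,M(f^\circ)$ along $T$ therefore tends to $\delta s_0^{m+i+1}a^{-m}z_{f^\circ}(t)$. By Bessel's inequality, the limiting covariance is at least
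\begin{equation}\label{eq-cov}
\frac{\delta^2(\lambda s_0^2)^{i+1}}{i!}\,\|\Pi_{m,i}z_{f^\circ}\|_\lambda^2 .
\end{equation}

\emph{The test.} By Lemma~\ref{lem-rate}, there are arbitrarily large $m$, and $i\in I_m$, with $\|\Pi_{m,i}\iota_a\|_{S_4}^4\ge e^{cm}/|I_m|^2$ for a fixed $c>0$. Let $f_1,\dots,f_k$ be orthonormal tail functions that span the orthogonal complement of the kernel of $\Pi_{m,i}\iota_a$. Let $\Gamma_0$ be the matrix of the quadratic form \eqref{eq-cov} on their span. Then $\|\Gamma_0\|_{S_2}^2\ge e^{cm-o(m)}$.

Let $M^A,M^B\in\mathbb R^k$ be the vectors $(M(\widehat f_j))_j$ of the two graphs, and put $\Theta=\langle M^A,\Gamma_0M^B\rangle$. Up to the approximation errors, these vectors are jointly Gaussian with marginal covariances at most $C\cdot\mathrm{Id}$. Under $\Qb$ they are independent. Under $\Pb$, with the correct signs, their cross-covariance dominates $\Gamma_0$.

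So in the Gaussian limit $\Theta$ has variance $O(\|\Gamma_0\|_{S_2}^2)$ under both laws. Its mean is zero under $\Qb$ and at least $\|\Gamma_0\|_{S_2}^2$ under $\Pb$. Reject $\Qb$ if $\Theta>\frac12\|\Gamma_0\|_{S_2}^2$ for one of the four choices of signs. Both errors are $O(\|\Gamma_0\|_{S_2}^{-2})$, plus the approximation errors. Choose $m$ large, and then make the approximations accurate. This gives a polynomial-time test with errors below any prescribed $\eta$, and proves Result~(2).\qed

\subsection{Proof of Proposition~\ref{prop-value}}

By Lemma~\ref{lem-fock}, $\chi(s)$ is at most $\sum_ts^{2|t|}$ over rooted typed trees. So $s_*\ge\sqrt{\alpha_2}$. Functions of the shape alone are tail functions. They correspond to the $z$ that ignore labels, and they contribute $\sum_ts^{2|t|}$ over untyped rooted trees. So $s_*\le\sqrt\alpha$. If $\lambda s\epsilon^2<1$, there are no other tail functions \cite{EKPS00}. So $s_*\ge\min\{\sqrt\alpha,1/(\lambda\epsilon^2)\}$.

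It remains to show that $s_*<\sqrt\alpha$ when $\lambda\epsilon^2\sqrt\alpha>1$. Suppose that $\chi(s)<\infty$ for some $s\le\sqrt\alpha$ close to $\sqrt\alpha$. Call a tail function \emph{even} if it is invariant under flipping all labels. Let $\mathsf K$ be the operator of the form $\E[f(T_A)f'(T_B)]$ on even functions, and let $\mu_i$ be its eigenvalues. They include the numbers $s^{|t|}$ for untyped rooted trees $t$.

The law of the even data of a subtree does not depend on its root label. So the even data of the children of the root form a Poisson process. Let $\mathcal F$ be the space of functions of this process. As in Lemma~\ref{lem-fock}, the compression of $\mathsf K$ to $\mathcal F$ has eigenvalues $\prod_i(s\mu_i)^{k_i}$, over finitely supported sequences $k_i\ge0$.

Let $X=\E[\sigma_{\rm root}\mid\text{tail}]$, and let $X_v$ be the same quantity in the subtree of a child $v$. Since $\lambda s\epsilon^2$ is bounded away from $1$ from above, the Kesten--Stigum second moment bound keeps $\E X^2$ bounded away from zero. Given the root label $x$ and the even data of the children, the $X_v$ are independent with means $\epsilon xX_v^2$. So the even function
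\[
f=\sum_{v\ne v'}\big(X_vX_{v'}-\epsilon^2X_v^2X_{v'}^2\big)
\]
is orthogonal to $\mathcal F$, and its norm is bounded. On a root with two children labeled $y,y'$, we have $z_f=2(\lambda s)^2(yy'-\epsilon^2)(\E X^2)^2$. Thus $\langle f,\mathsf Kf\rangle=\|z_f\|_\lambda^2$ is bounded away from zero.

Let $T(x)=\sum_tx^{|t|+1}$ over untyped rooted trees, and put $Y=s^2\Tr\mathsf K^2<\infty$. For some $\eta>0$ independent of $s$, we have shown that
\[
Y\ge s^2\prod_i(1-s^2\mu_i^2)^{-1}+\eta\ge b(s)e^{Y-1}+\eta,\qquad b(s)=es^2\exp\Big(\sum_{k\ge2}\frac{T(s^{2k})}k\Big).
\]
The minimum of $b\,e^{Y-1}-Y$ over $Y$ is $\log b$. Hence $\log b(s)\le-\eta$. But $b$ is continuous, and $b(\sqrt\alpha)=1$ by Otter's identity $T(\alpha)=1=\alpha\exp(\sum_{k\ge1}T(\alpha^k)/k)$ \cite{Otter48}. So $s$ is bounded away from $\sqrt\alpha$.\qed

\begin{thebibliography}{99}\small
\bibitem{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms}, 2007.
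\bibitem{CDGL24} G.~Chen, J.~Ding, S.~Gong and Z.~Li. A computational transition for detecting correlated stochastic block models by low-degree polynomials. arXiv preprint, 2024.
\bibitem{CDGL25} G.~Chen, J.~Ding, S.~Gong and Z.~Li. Detecting correlation efficiently in stochastic block models: breaking Otter's threshold in the entire supercritical regime. arXiv preprint, 2025.
\bibitem{DD23} J.~Ding and H.~Du. Detection threshold for correlated Erd\H{o}s--R\'enyi graphs via densest subgraph. \emph{IEEE Trans. Inform. Theory}, 2023.
\bibitem{DDL25} J.~Ding, H.~Du and Z.~Li. Low-degree hardness of detection for correlated Erd\H{o}s--R\'enyi graphs. arXiv:2311.15931.
\bibitem{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres and L.~Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.}, 2000.
\bibitem{Feng25} C.~Feng. Strong detection threshold for correlated Erd\H{o}s--R\'enyi graphs with constant average degree. arXiv preprint, June 2025.
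\bibitem{GMS24} L.~Ganassali, L.~Massouli\'e and G.~Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.
\bibitem{JLR00} S.~Janson, T.~\L uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{LP18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Li25} Z.~Li. Computational lower bounds for correlated random graphs via algorithmic contiguity. arXiv:2502.09832.
\bibitem{MWXY24} C.~Mao, Y.~Wu, J.~Xu and S.~H.~Yu. Testing network correlation efficiently via counting trees. \emph{Ann. Statist.}, 2024.
\bibitem{MNS15} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 2015.
\bibitem{MNS16} E.~Mossel, J.~Neeman and A.~Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.}, 2016.
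\bibitem{Otter48} R.~Otter. The number of trees. \emph{Ann. of Math.}, 1948.
\bibitem{SW25} Y.~Sohn and A.~S.~Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}, 2025.
\bibitem{WXY23} Y.~Wu, J.~Xu and S.~H.~Yu. Testing correlation of unlabeled random graphs. \emph{Ann. Appl. Probab.}, 2023.
\bibitem{YP24} Q.~Yu and Y.~Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. \emph{IEEE Trans. Inform. Theory}, 2024.
\end{thebibliography}
\end{document}
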